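\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\si}{\mathrm{si}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\wh}{\widehat}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Triangle-free matroids with no large independent flat]{The smallest triangle-free matroids with no large independent flat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35, 05D99}

\begin{abstract}
Nelson and Norin conjectured that, when $t$ divides $r$, a simple triangle-free rank-$r$ matroid with no independent flat of rank $2t+1$ has at least $t2^{r/t-1}$ elements. We prove this conjecture. More generally, we find the minimum size for all $r$ and $t$, together with all of the matroids that attain it. The proof lifts flats through a sequence of incomplete cones. We also use such lifting to show that a simple matroid of large rank with at most exponentially many elements has a large flat that is independent or is a projective or affine geometry.
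\end{abstract}

\maketitle

\section{Introduction}\label{intro}

All matroids in this paper are finite, and undefined terms can be found in \cite{oxley}. We write $|M|$ for $|E(M)|$. A matroid is \textit{triangle-free} if none of its circuits has size three. A \textit{claw} is a flat that is independent, and an \textit{$s$-claw} is a claw with $s$ elements. Every subset of a claw is a claw. An \textit{induced minor} of $M$ is a matroid $\si((M|F)/C)$, where $F$ is a flat of $M$ and $C\subseteq F$.

Nelson and Norin \cite[Theorem 1.1]{nn} proved the following analogue of Tur\'an's Theorem. Here $M_{r,t}$ is the direct sum of $t$ binary projective geometries whose ranks sum to $r$ and differ pairwise by at most one.

\begin{theorem}\label{nnthm}
Let $r$ and $t$ be positive integers. A simple rank-$r$ matroid with no $(t+1)$-claw has at least $|M_{r,t}|$ elements.
\end{theorem}

They predicted that, once triangles are forbidden, binary affine geometries take over the role of projective geometries \cite[Conjecture 1.3]{nn}.

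\begin{conjecture}\label{nnconj}
Let $r$ and $t$ be positive integers such that $t$ divides $r$. A simple triangle-free rank-$r$ matroid with no $(2t+1)$-claw has at least $t2^{r/t-1}$ elements.
\end{conjecture}

Nelson and Norin also expected the direct sum of $t$ copies of $AG(r/t-1,2)$ to be the only extremal example, and they proved both assertions for $t=1$. Nelson and Nomoto \cite{nomoto} settled the case when $t=2$ and the matroid is binary. To our knowledge, no other case has been settled. The bound supplied by Theorem~\ref{nnthm} has order $t2^{r/(2t)}$, so its exponent is half of the conjectured one.

For $r\geq t$, let $A_{r,t}$ be the direct sum of $t$ binary affine geometries whose ranks sum to $r$ and differ pairwise by at most one. This matroid is triangle-free and has no $(2t+1)$-claw. In Section~\ref{triangles}, we prove Conjecture~\ref{nnconj} without the divisibility condition, and we identify every extremal matroid. No representability is assumed.

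\begin{theorem}\label{main}
Let $r\geq t\geq 1$, and let $M$ be a simple triangle-free rank-$r$ matroid with no $(2t+1)$-claw. Then $|M|\geq |A_{r,t}|$. Equality holds if and only if
\begin{enumerate}[label=(\roman*)]
\item $r\leq 2t$ and $M$ is free; or
\item $2t<r<3t$ and $M$ is the direct sum of $r-2t$ circuits, each with at least four elements, and a possibly empty set of coloops; or
\item $r\geq 3t$ and $M\cong A_{r,t}$.
\end{enumerate}
\end{theorem}

Our starting point is the work of Douthitt and Oxley \cite{do} on the induced minors of conings, an operation that goes back to Whittle \cite{whittle}. They treat a flat of a cone in one of two ways. If it contains the tip, then it is a cone over a flat of the base, and otherwise it is a copy of such a flat. They also show that affine geometries arise from repeated tipless coning, and that contraction turns tipless cones into tipped ones. The latter is the obstacle to an inductive proof of Conjecture~\ref{nnconj}, because contraction creates triangles.

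In Section~\ref{cones}, we regard an arbitrary element $e$ of a simple matroid $M$ as the tip of an incomplete cone over $\si(M/e)$, and we show that the two ways of lifting a flat survive in this generality. In Section~\ref{tame}, we apply them to flats that are direct sums of points and lines. Such flats can always be lifted, and in a triangle-free matroid they are exactly the claws. We give each of them a numerical value and show that some lift increases the value by the required amount.

It is natural to ask next what happens when four-element circuits are forbidden too. Geelen conjectured that every matroid with girth at least five and sufficiently large rank has a $k$-claw (see \cite[Section 5.3]{ge}). This conjecture belongs to the study of unavoidable flats. Call a flat $F$ of $M$ \textit{standard} if $M|F$ is free or is a projective or affine geometry over a finite field. Large standard flats were shown to be unavoidable over each prime field by Geelen and Kroeker \cite{gk}, and over each finite field by Geelen, Kroeker, and Nelson \cite{gkn}. Building on the latter result, Ge \cite[Theorem 1.3]{ge} recently proved the following.

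\begin{theorem}\label{gethm}
Let $a$, $b$, and $k$ be positive integers with $a\leq b$. Every simple matroid of sufficiently large rank with no $U_{a,b}$-minor has a standard flat of rank $k$.
\end{theorem}

In Section~\ref{exponential}, we use cones to replace the excluded minor by a bound on size.

\begin{theorem}\label{expthm}
Let $a$, $c$, and $k$ be positive integers. If $M$ is a simple matroid of sufficiently large rank $r$ and $E(M)$ is the union of at most $c^r$ sets of rank at most $a$, then $M$ has a standard flat of rank $k$.
\end{theorem}

Geelen and Kabell \cite{kabell} showed that, for $a<b$, a matroid of rank $r>a$ with no $U_{a+1,b}$-minor is covered by $\binom{b-1}{a}^{r-a}$ sets of rank at most $a$. Thus Theorem~\ref{expthm} extends Theorem~\ref{gethm}, whose case $a=2$ is used in the proof. Since projective and affine geometries of rank at least three have girth at most four, we obtain the next result. It does not settle Geelen's conjecture, but it shows that counterexamples would need superexponentially many elements.

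\begin{corollary}
Let $c$ and $k$ be positive integers. Every matroid of sufficiently large rank $r$ with girth at least five and no $k$-claw has more than $c^r$ elements.
\end{corollary}

\section{Incomplete cones}\label{cones}

In this section, we describe how flats of a contraction lift to flats of the original matroid. The argument for the first lemma was used by Nelson and Norin \cite[Lemma 2.1]{nn} for claws, and by Ge \cite{ge} for other flats.

\begin{lemma}\label{liftminor}
If $N$ is an induced minor of a simple matroid $M$, then $M$ has a flat $G$ such that $M|G$ is isomorphic to a spanning restriction of $N$.
\end{lemma}

\begin{proof}
Let $N=\si((M|F)/C)$, where $F$ is a flat. Let $G$ be the closure in $M$ of a basis of $(M|F)/C$. Then $G\subseteq F$ and $r(G\cup C)=r(G)+r(C)$. Hence $G$ avoids $C$, and $(M/C)|G$ equals the simple matroid $M|G$. As $G$ spans $(M|F)/C$, the lemma follows.
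\end{proof}

A \textit{weighted matroid} is a simple matroid $M$ in which each element $x$ has a positive real weight $w(x)$. The weight of a set is the sum of the weights of its elements, and $w(M)$ means $w(E(M))$. For $e$ in $E(M)$, let $M_e$ be the simplification of $M/e$ whose elements are the parallel classes of $M/e$. We call these elements \textit{classes}. Each class keeps the weight that it has as a subset of $E(M)$, so
\[
r(M_e)=r(M)-1 \quad\text{and}\quad w(M_e)=w(M)-w(e).
\]

Let $X$ be a flat of $M_e$. The \textit{cone} $\wh X$ over $X$ is the union of $\{e\}$ and the classes in $X$. It is a flat of $M$ of rank $r(X)+1$, where $r(X)$ is the rank of $X$ in $M_e$. A \textit{section} of $X$ is a hyperplane of $M|\wh X$ that avoids $e$. Thus a section is a flat of $M$ of rank $r(X)$. We say that $X$ is \textit{attached} if $e$ is not a coloop of $M|\wh X$. This notation is in force for the rest of the section.

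\begin{lemma}\label{sections}
The following hold for each flat $X$ of $M_e$.
\begin{enumerate}[label=(\roman*)]
\item If $B$ consists of one element from each class in a basis of $X$, then $\cl_M(B)$ is the unique section of $X$ that contains $B$.
\item A section $S$ of $X$ meets each class at most once, and $M|S$ is isomorphic to the restriction of $M_e$ to the classes that meet $S$.
\item If $X$ is not attached, then every class in $X$ is a singleton, and $\wh X-e$ is a section of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $B\cup e$ is a basis of $\wh X$. A section $S$ does not span $e$, so $(M/e)|S=M|S$. The last matroid is simple, and (ii) follows. If $e$ is a coloop of $M|\wh X$, then $\wh X-e$ is a section, so (iii) follows from (ii).
\end{proof}

When $X$ is not attached, we identify it with $\wh X-e$. This preserves both the matroid and the weights.

\begin{lemma}\label{sums}
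Let $X$ be a flat of $M_e$ such that $M_e|X$ is the direct sum of $M_e|X_1,M_e|X_2,\dots,M_e|X_n$.
\begin{enumerate}[label=(\roman*)]
\item If $S_i$ is a section of $X_i$ for each $i$, then the union $S$ of these sections is a section of $X$, and $M|S=M|S_1\oplus\dots\oplus M|S_n$.
\item If none of $X_2,\dots,X_n$ is attached, then
\[
M|\wh X=M|\wh X_1\oplus M|X_2\oplus\dots\oplus M|X_n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r(S)\leq\sum_i r(S_i)=r(X)=r(\wh X)-1$. As $S\cup e$ spans $\wh X$, equality holds and $e\notin\cl(S)$. For each $i$, the flat $\cl(S)\cap\wh X_i$ contains $S_i$ and avoids $e$, so it equals $S_i$. Thus $S$ is a flat, and (i) holds. In (ii), the sets $\wh X_1,X_2,\dots,X_n$ partition $\wh X$, and their ranks sum to $r(X)+1$, which is $r(\wh X)$.
\end{proof}

The next lemma, which is needed only in Section~\ref{exponential}, deals with cones in which every section is a complete copy of the base. Geelen and Kroeker \cite[Section 2]{gk} studied such cones over prime fields, extending an argument of Kelly \cite{kelly}. In general, the sections form an almost affine code in the sense of \cite{codes}, and the last step of the proof is the usual bound on the size of a set of mutually orthogonal Latin squares.

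\begin{lemma}\label{full}
Let $X$ be an attached flat of $M_e$ such that $M_e|X$ is connected and every section of $X$ meets every class in $X$. Then there is an integer $q\geq 2$ such that some section has weight at most $w(X)/q$, and $M_e|X$ has no $U_{2,q+2}$-minor.
\end{lemma}

\begin{proof}
By Lemma~\ref{sections}, for each basis $B$ of $X$, the sections correspond bijectively to the choices of one element from each class in $B$. Thus $\prod_{K\in B}|K|$ does not depend on $B$. Since $M_e|X$ is connected, for distinct classes $K$ and $K'$ in $X$, there are two bases whose symmetric difference is $\{K,K'\}$. Hence all classes in $X$ have the same size $q$. If $q=1$, then $\wh X-e$ is a section, so $X$ is not attached. Therefore $q\geq 2$. Every class is in a basis, so every element of $\wh X-e$ lies in a proportion $1/q$ of the sections. Thus the average weight of a section is $w(X)/q$.

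Suppose that $M_e|X$ has a $U_{2,\ell}$-minor. Then $X$ contains an independent set $Z$ and further classes $K_1,\dots,K_\ell$ such that $Z\cup\{K_i,K_j\}$ is a basis whenever $i\neq j$. Fix one element in each class of $Z$, and consider the $q^2$ sections that contain these elements. Each of them agrees with exactly $q-1$ others on each $K_i$, and no two of them agree on two of the classes $K_i$. Hence $1+\ell(q-1)\leq q^2$, so $\ell\leq q+1$.
\end{proof}

\section{Direct sums of points and lines}\label{tame}

In this section, we prove an inequality for weighted matroids, which may have triangles. A line is \textit{long} if it has at least three elements. A flat $G$ of a weighted matroid $M$ is \textit{tame} if each component of $M|G$ is a single element or a long line. In particular, the empty set and all lines are tame. We call $M$ \textit{light} if each of its cocircuits has weight less than one.

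\begin{lemma}\label{light}
If $M$ is light, then every element has weight less than $1$, every long line has weight less than $3/2$, and $M_e$ is light for all $e$ in $E(M)$.
\end{lemma}

\begin{proof}
Every element is in a cocircuit, and every cocircuit of $M/e$ is a cocircuit of $M$. This proves the first and last assertions. Let $a$ be a minimum-weight element of a long line $L$. Some hyperplane meets $L$ in $\{a\}$, so $L-a$ is contained in a cocircuit. Thus $w(L)\leq\frac32w(L-a)<\frac32$.
\end{proof}

Let $p$ be the function on $(0,1]$ such that, for each non-negative integer $i$, we have $p(2^{-i})=i/2$, and $p$ is linear on $[2^{-i-1},2^{-i}]$. Define
\[
g(x)=2p(x)-1+x.
\]
On $[2^{-i-1},2^{-i}]$, the slopes of $p$ and $g$ are $-2^i$ and $1-2^{i+1}$. Hence both functions are convex and strictly decreasing. For all $x$ in $(0,1]$, we have
\begin{equation}\label{halve}
p(x/2)=p(x)+\tfrac12 \quad\text{and}\quad g(x/2)=g(x)+1-\tfrac{x}{2}.
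\end{equation}
Moreover, by convexity, for all non-negative integers $i$,
\begin{align}
p(x)&\geq 1+\tfrac{i}{2}-2^ix, \label{plin}\\
g(x)&\geq 2+i-(2^{i+2}-1)x. \label{glin}
\end{align}
Equality holds in (\ref{plin}) precisely on $[2^{-i-1},2^{-i}]$, and in (\ref{glin}) precisely on $[2^{-i-2},2^{-i-1}]$.

\begin{lemma}\label{numbers}
Let $x$ and $y$ be in $(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item We have $g(x)\geq p(x)\geq 1-x$, and both inequalities are strict when $x<1/2$.
\item If $y\leq x/2$, then $g((x+y)/3)\geq g(x)+1-y$.
\item If $y\leq x\leq 1/2$, then $p(x)+p(y)\geq g(x)+1-y$, with equality only when $x=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $g(x)-p(x)=p(x)-(1-x)$, part (i) follows from (\ref{plin}) with $i=0$. The slopes of $g$ on $(0,1/2]$ are at most $-3$. Thus, when $y\leq x/2$,
\[
g\Big(\frac{x+y}{3}\Big)\geq g\Big(\frac x2\Big)+3\Big(\frac x2-\frac{x+y}{3}\Big)=g(x)+1-y.
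\]
The inequality in (iii) rearranges to $p(y)+y\geq p(x)+x$, and $p(z)+z$ is strictly decreasing on $(0,1/2]$.
\end{proof}

The \textit{value} of a tame flat $G$ of a light matroid $M$ is
\[
v(G)=\sum_{a}p(w(a))+\sum_{L}g(w(L)/3),
\]
where $a$ ranges over the coloops of $M|G$, and $L$ ranges over its other components. This is well defined by Lemma~\ref{light}. We show next that an attached point or line can always be replaced by a section of substantially larger value.

\begin{lemma}\label{half}
Let $e$ be an element of a light matroid $M$, and let $X$ be an attached flat of $M_e$ that is a single class or a long line. Then $X$ has a section $S$ with $v(S)\geq v(X)+\frac12$.
\end{lemma}

\begin{proof}
Suppose first that $X$ is a single class. As $X$ is attached, this class has at least two elements, so one of them has weight at most $w(X)/2$. By (\ref{halve}), that element is the required section.

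Now let $X$ be a long line, and let $Y=\wh X-e$. Then $r(Y)=3$, and the sections of $X$ are the lines of $M|\wh X$ that avoid $e$. By Lemma~\ref{light}, there is a non-negative integer $j$ such that $2^{-j-2}\leq w(Y)/3\leq 2^{-j-1}$. Let $\gamma_i=(2^{i+2}-1)/3$, and note that $\gamma_i\geq 2^i$. Then
\[
v(X)=2+j-\gamma_jw(Y).
\]

Let $S$ be a section. If $|S|=2$, then (\ref{plin}) gives $v(S)\geq 2+i-2^iw(S)$ for all $i\geq 0$. By this and (\ref{glin}), we have $v(S)\geq 2+i-\gamma_iw(S)$ whether or not $S$ is long. Let
\[
\sigma(S)=2^jw(S)\quad\text{and}\quad \delta(S)=2^jw(Y-S).
\]
On taking $i=j$ and $i=j+1$, and using $\gamma_{j+1}-\gamma_j=\frac43 2^j$, we obtain
\begin{align}
v(S)-v(X)&\geq \delta(S); \label{gain1}\\
v(S)-v(X)&\geq 1-\tfrac43\sigma(S)+\delta(S); \label{gain2}\\
v(S)-v(X)&\geq 1-\sigma(S)+\delta(S)\quad\text{if }|S|=2. \label{gain3}
\end{align}

Let $a$ be a minimum-weight element of $Y$. By Lemma~\ref{sections}(i), some section contains $a$. Suppose that two different sections $S$ and $T$ do so, where $w(S)\leq w(T)$. Since $S\cap T=\{a\}$, we have $w(S-a)\leq w(Y-S)$. Also, $w(a)\leq w(S-a)/(|S|-1)$. Hence $\sigma(S)\leq\frac32\delta(S)$ if $S$ is long, while $\sigma(S)\leq 2\delta(S)$ if $|S|=2$. By (\ref{gain2}) or (\ref{gain3}), respectively, $v(S)-v(X)\geq 1-\delta(S)$. Adding this to (\ref{gain1}) gives the result.

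We may now assume that $a$ lies in exactly one section $S$. Let $A$ be the class containing $a$. The line through $a$ and an element of $Y-A$ avoids $e$, so $Y=A\cup S$. Since $X$ has at least three classes, $S-a$ contains distinct elements $b$ and $c$, where $w(b)\leq w(c)$. Since $r(Y)=3$, there is an element $a'$ in $A-S$. The line $T$ through $a'$ and $b$ is a section that meets $A$ only in $a'$ and meets $S$ only in $b$. Thus $T=\{a',b\}$, and
\[
\sigma(T)-\delta(T)\leq 2^j\big(w(a')+w(b)-w(c)\big)\leq 2^jw(a')\leq\delta(S).
\]
By (\ref{gain3}), $v(T)-v(X)\geq 1-\delta(S)$. By (\ref{gain1}), it follows that $S$ or $T$ is the required section.
\end{proof}

Two more definitions will let us keep track of equality. A tame flat $G$ is \textit{dyadic} if the weight of each of its elements is an integral power of two, and each long line in $G$ consists of three elements of equal weight. Let
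\[
u(G)=\tfrac12r(G)-\tfrac13\sum_L w(L),
\]
where $L$ ranges over the long lines in $G$. Both $u$ and $v$ are additive over components.

\begin{lemma}\label{step}
Let $e$ be a minimum-weight element of a light matroid $M$, and let $X$ be a tame flat of $M_e$. Then $M$ has a tame flat $G$ such that
\begin{enumerate}[label=(\roman*)]
\item $v(G)\geq v(X)+1-w(e)$; and
\item if equality holds in (i) and $G$ is dyadic, then $X$ is dyadic and $u(G)=u(X)+w(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=w(e)$. Suppose first that no component of $M_e|X$ is attached, and let $G=\wh X$. Then $M|G$ is obtained from $M_e|X$ by adding $e$ as a coloop. This is clear if $X$ is empty, and otherwise it follows from Lemma~\ref{sums}(ii). Thus $v(G)=v(X)+p(y)$, and (i) holds by Lemma~\ref{numbers}(i). Under the hypotheses of (ii), the number $y$ is a power of two with $1/2\leq y<1$. Hence $y=1/2$, and (ii) holds.

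Next suppose that at least two components are attached. Replace each attached component by a section given by Lemma~\ref{half}, and keep the other components. By Lemma~\ref{sums}(i), this produces a tame flat $G$ with $v(G)\geq v(X)+1$. Thus (i) holds strictly, and (ii) is vacuous.

Finally, suppose that exactly one component $X_1$ is attached. Let $K$ be a minimum-weight class in $X_1$, and let $x=w(K)$. Then
\begin{equation}\label{compare}
v(X_1)\leq g(x).
\end{equation}
Indeed, this follows from Lemma~\ref{numbers}(i) if $X_1=\{K\}$, and from $w(X_1)\geq 3x$ if $X_1$ is a long line. Let $G$ be the cone over the flat $(X-X_1)\cup\{K\}$. By Lemma~\ref{sums}(ii), $M|G$ is the direct sum of the line $K\cup e$ and the components of $M_e|X$ other than $X_1$. Hence $G$ is tame, and we need only compare $K\cup e$ with $X_1$.

Assume that $|K|\geq 2$. Then $y\leq x/2$ by the choice of $e$, and $v(K\cup e)=g((x+y)/3)$. Thus (i) follows from (\ref{compare}) and Lemma~\ref{numbers}(ii). Under the hypotheses of (ii), the line $K\cup e$ has three elements of weight $y$, where $y$ is a power of two. Hence $x=2y$ and $u(K\cup e)=1-y$. Moreover, equality holds in (\ref{compare}). If $X_1=\{K\}$, then $1/2\leq x<1$, so $x=1/2$ and $u(X_1)=1/2$. If $X_1$ is a long line, then $w(X_1)=3x$, so $X_1$ consists of three classes of weight $x$. In each case, $X_1$ is dyadic and $u(X_1)=1-2y$. Thus (ii) holds.

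Now assume that $|K|=1$. As $X_1$ is attached, it must be a long line. By Lemma~\ref{light} and the choice of $e$, we have $y\leq x<1/2$. Since $v(K\cup e)=p(x)+p(y)$, part (i) follows from (\ref{compare}) and Lemma~\ref{numbers}(iii). Under the hypotheses of (ii), we have $x=y$ and $w(X_1)=3x$. Hence $X_1$ is dyadic and $u(X_1)=1-y$, while $u(K\cup e)=1$. Again (ii) holds.
\end{proof}

We can now prove the inequality promised at the start of the section.

\begin{theorem}\label{weighted}
Every light matroid $M$ has a tame flat $G$ such that
\begin{enumerate}[label=(\roman*)]
\item $v(G)\geq r(M)-w(M)$; and
\item if equality holds in (i) and $G$ is dyadic, then $w(M)=u(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $r(M)$, taking $G=\emptyset$ when $r(M)=0$. Otherwise, let $e$ be a minimum-weight element of $M$. Since $M_e$ is light, it has a tame flat $X$ that satisfies the theorem. Let $G$ be given by Lemma~\ref{step}. Then
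\[
v(G)\geq v(X)+1-w(e)\geq r(M_e)-w(M_e)+1-w(e)=r(M)-w(M).
\]
If equality holds throughout and $G$ is dyadic, then $X$ is dyadic, so $u(G)=u(X)+w(e)=w(M_e)+w(e)=w(M)$.
\end{proof}

\section{Avoiding triangles and large claws}\label{triangles}

In this section, we prove Theorem~\ref{main}. The bound comes from the following family of linear inequalities. These hold for all $s$, but we claim that they determine the minimum size only when $s$ is even.

\begin{lemma}\label{linear}
Let $j$ and $s$ be positive integers, and let $M$ be a simple triangle-free rank-$r$ matroid with no $(s+1)$-claw. Then
\[
|M|\geq 2^j(r-js/2).
\]
If equality holds and every cocircuit of $M$ has fewer than $2^j$ elements, then $|M|=2^{j-1}s$.
\end{lemma}

\begin{proof}
We use induction on $r$. If some cocircuit has at least $2^j$ elements, then the inequality follows from the inequality for the complementary hyperplane. Otherwise, give every element weight $2^{-j}$. Then $M$ is light, so it has a tame flat $G$ as in Theorem~\ref{weighted}. As $M$ is triangle-free, $G$ is a claw, and so $|G|\leq s$. Hence
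\[
r-2^{-j}|M|\leq v(G)=j|G|/2\leq js/2,
\]
as required. If equality holds, then $|G|=s$. Since $G$ is dyadic, we then have $2^{-j}|M|=u(G)=s/2$.
\end{proof}

To identify the extremal matroids, we shall use two results of Nelson and Norin \cite[Lemmas 3.2 and 3.4]{nn}.

\begin{lemma}\label{lowrank}
Let $r\geq s\geq 1$. If a loopless rank-$r$ matroid with no $(s+1)$-claw has exactly $2r-s$ elements, then it is the direct sum of $r-s$ circuits and some number of coloops.
\end{lemma}

\begin{lemma}\label{ag}
If a simple triangle-free rank-$r$ matroid with no $3$-claw has exactly $2^{r-1}$ elements, then it is isomorphic to $AG(r-1,2)$.
\end{lemma}

The next lemma will carry a direct-sum decomposition from a hyperplane to the whole matroid.

\begin{lemma}\label{extend}
Let $M$ be a simple triangle-free matroid with no $(2t+1)$-claw, and let $D$ be an $m$-element cocircuit of $M$, where $m\geq 3$. Suppose that $M\backslash D=M|A_1\oplus\dots\oplus M|A_t$, where $|A_i|\geq m$ for all $i$. Then, for some $i$, we have $|A_i|=m$, and $M$ is the direct sum of $M|(A_i\cup D)$ and the matroids $M|A_h$ with $h\neq i$.
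\end{lemma}

\begin{proof}
Let $H=E(M)-D$. Take $x$ in $D$, and let $N=M/x$. Then $N$ is simple since $M$ is triangle-free. Moreover, $N|H=M|H$, and $H$ spans $N$. Choose a two-element subset $X_i$ of each $A_i$, uniformly and independently at random, and let $X$ be the union of these subsets. For $y$ in $D-x$, let $\cE_y$ be the event that $y\in\cl_N(X)$.

\begin{sublemma}\label{cover}
For every choice of $X$, one of the $m-1$ events $\cE_y$ occurs.
\end{sublemma}

Each $X_i$ is a flat, so $X$ is a $2t$-claw of $M$. The independent set $X\cup x$ is not a claw, so it spans a further element $y$. As $\cl_N(X)\cap H=X$, we have $y\in D-x$. Thus \ref{cover} holds.

For $y$ in $D-x$, let $I_y$ be the set of indices $i$ such that $y\notin\cl_N(H-A_i)$. If $U$ and $V$ are unions of some of the sets $A_i$, then $r(U)+r(V)=r(U\cup V)+r(U\cap V)$. Hence, by submodularity, if both $U$ and $V$ span $y$ in $N$, then so does $U\cap V$. It follows that $\bigcup_{i\in I_y}A_i$ spans $y$ in $N$. In particular, $I_y$ is non-empty.

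For $i$ in $I_y$, let $N_i=N/(H-A_i)$. Then $N_i|A_i=M|A_i$, and $y$ is not a loop of $N_i$. Let $\cE_{y,i}$ be the event that $X_i$ spans $y$ in $N_i$. This event contains $\cE_y$ and depends only on $X_i$.

\begin{sublemma}\label{prob}
For $i$ in $I_y$, the probability of $\cE_{y,i}$ is at most $2/|A_i|$. If $I_y=\{i\}$, then this probability is at most $1/(|A_i|-1)$.
\end{sublemma}

Suppose that $y$ is parallel in $N_i$ to an element $a$ of $A_i$. Then every pair in $A_i$ that spans $y$ contains $a$, so the probability is $2/|A_i|$. Now suppose that there is no such element. Since every three elements of $A_i$ are independent, the pairs that span $y$ are disjoint. There are at most $|A_i|/2$ such pairs, so the probability is at most $1/(|A_i|-1)$, which is less than $2/|A_i|$. Finally, if $I_y=\{i\}$, then $y\in\cl_N(A_i)$. Hence $N_i|(A_i\cup y)$ equals the simple matroid $N|(A_i\cup y)$, and the second case applies. Thus \ref{prob} holds.

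If $|I_y|\geq 2$, then, by independence, $\cE_y$ has probability at most $4/m^2$, which is less than $1/(m-1)$. If $|I_y|=1$, then $\cE_y$ has probability at most $1/(m-1)$. By \ref{cover}, the events $\cE_y$ are therefore pairwise disjoint, and each has probability exactly $1/(m-1)$. Moreover, for each $y$, there is an index $i(y)$ such that $I_y=\{i(y)\}$, the set $A_{i(y)}$ has $m$ elements, and $\cE_y=\cE_{y,i(y)}$.

If $i(y)\neq i(z)$, then $\cE_y$ and $\cE_z$ are independent events of positive probability, so they are not disjoint. Thus all of the indices $i(y)$ have a common value $i$. Then $A_i\cup x$ spans $D$ in $M$, so $r(A_i\cup D)=r(A_i)+1$. As $r(M)=r(H)+1$, the lemma follows.
\end{proof}

We now have everything needed for the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
If $r\leq 2t$, then $A_{r,t}$ is free and the theorem is immediate. Otherwise, write $r=(j+1)t+b$, where $j\geq 1$ and $1\leq b\leq t$. Of the $t$ affine geometries that make up $A_{r,t}$, exactly $b$ have rank $j+2$, and the rest have rank $j+1$. Hence
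\[
|A_{r,t}|=2^j(t+b)=2^j(r-jt)\quad\text{and}\quad |A_{r-1,t}|=|A_{r,t}|-2^j.
\]
Lemma~\ref{linear}, with $s=2t$, now gives $|M|\geq|A_{r,t}|$. The matroids in (ii) have $r+(r-2t)$ elements, so all of the listed matroids attain this bound.

Suppose that $|M|=|A_{r,t}|$. If $r\leq 3t$, then $j=1$ and $|M|=2r-2t$. By Lemma~\ref{lowrank}, $M$ is the direct sum of $r-2t$ circuits and some coloops. Each of these circuits has at least four elements. Thus (ii) holds when $r<3t$. When $r=3t$, we have $|M|=4t$, so $M$ is the direct sum of $t$ four-element circuits, that is, $M\cong A_{3t,t}$.

For $r>3t$, we use induction on $r$. Here $j\geq 2$. Since $|M|>2^jt$, Lemma~\ref{linear} implies that $M$ has a cocircuit $D$ with $|D|\geq 2^j$. The bound already proved gives $|M\backslash D|\geq|A_{r-1,t}|=|M|-2^j$. Thus $|D|=2^j$ and, by the induction assumption, $M\backslash D\cong A_{r-1,t}$.

Let $A_1,\dots,A_t$ be the ground sets of the affine geometries that make up $M\backslash D$. Each has at least $2^j$ elements. By Lemma~\ref{extend}, we may assume that $|A_1|=2^j$ and
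\[
M=M|(A_1\cup D)\oplus M|A_2\oplus\dots\oplus M|A_t.
\]
The first summand has rank $j+2$ and has $2^{j+1}$ elements. It has no $3$-claw, for adding two elements from each of $A_2,\dots,A_t$ to such a claw would give a $(2t+1)$-claw of $M$. By Lemma~\ref{ag}, this summand is isomorphic to $AG(j+1,2)$. We conclude that $M\cong A_{r,t}$.
\end{proof}

\section{Matroids of exponential size}\label{exponential}

In this section, we prove Theorem~\ref{expthm}. We find a small flat in a contraction of $M$ and lift it to $M$ by repeatedly taking sections. The number of elements can drop only a bounded number of times, so Lemma~\ref{full} will apply at most of the steps. Geelen and Kroeker \cite{gk} used a similar stabilization over prime fields, along with the induction on claw size that handles disconnected flats below. Here the weights supply the bound on $q$ that, in their setting, comes from the field.

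\begin{lemma}\label{expcore}
For all integers $s\geq 0$ and $c,k\geq 1$, there is an integer $R(s,c,k)$ such that every simple matroid $M$ of rank $r\geq R(s,c,k)$ with at most $c^r$ elements and no $(s+1)$-claw has a standard flat of rank $k$.
\end{lemma}

\begin{proof}
We use induction on $s$. Every non-empty simple matroid has a $1$-claw, so we may take $R(0,c,k)=1$. Suppose that $s\geq 1$, and let $d=2c^4$. By Theorem~\ref{gethm}, we can choose an integer $m\geq 2R(s-1,d^2,k)$ such that every simple rank-$m$ matroid with no $U_{2,c^4+2}$-minor has a standard flat of rank $k$. Let $R(s,c,k)=4d^m$. Assume that $M$ satisfies the hypotheses but has no standard flat of rank $k$. Call a matroid or a flat \textit{small} if it has rank $m$ and has at most $d^m$ elements.

\begin{sublemma}\label{connected}
Every small induced minor of $M$ is connected.
\end{sublemma}

Suppose not. By Lemma~\ref{liftminor}, $M$ has a small flat $G$ with $M|G=N_1\oplus N_2$, where $r(N_1)\geq m/2$ and $N_2$ is non-empty. An $s$-claw of $N_1$ and an element of $N_2$ would form an $(s+1)$-claw of $M$, so $N_1$ has no $s$-claw. Also, $|N_1|\leq d^m\leq(d^2)^{r(N_1)}$. By the induction assumption, $N_1$ has a standard flat of rank $k$. This is a flat of $M$, a contradiction. Thus \ref{connected} holds.

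Give every element of $M$ weight one, and let $M_0=M$. For $0\leq i<r$, let $e_i$ be a minimum-weight element of $M_i$, let $w_i=w(e_i)$, and let $M_{i+1}=(M_i)_{e_i}$. We view each element of $M_i$ as the subset of $E(M)$ that it represents. Then $F_i=e_0\cup\dots\cup e_{i-1}$ is a rank-$i$ flat of $M$, and $M_i\cong\si(M/F_i)$. Moreover,
\[
1=w_0\leq w_1\leq\dots\leq w_{r-1}\leq c^r.
\]

\begin{sublemma}\label{start}
For some $n\geq r/2$, the matroid $M_n$ has a small flat $X_n$.
\end{sublemma}

Let $n_0=\lceil r/2\rceil$ and $h=\lfloor(r-1-n_0)/m\rfloor$. As $r/4\geq d^m\geq m+2$, we have $hm\geq r/4$. The product of the ratios $w_{n+m}/w_n$ over all $n$ in $\{n_0,n_0+m,\dots,n_0+(h-1)m\}$ is at most $c^r$. Hence one of these ratios is at most $c^{4m}$. For the corresponding $n$, let $X_n$ be the flat of $M_n$ determined by $F_{n+m}$. It has rank $m$ and weight at most $mw_{n+m}$, and each of its elements has weight at least $w_n$. Therefore $|X_n|\leq mc^{4m}\leq d^m$, and \ref{start} holds.

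For $i=n-1,n-2,\dots,0$ in turn, choose a section $X_i$ of $X_{i+1}$ in $M_i$ that has as few elements as possible and, subject to this, has minimum weight. By Lemma~\ref{sections}(ii), $M_i|X_i$ is isomorphic to a spanning restriction of $M_{i+1}|X_{i+1}$, so every $X_i$ is small. Also, $w(X_i)\leq w(X_{i+1})$.

There are at most $d^m$ indices $i$ with $|X_i|<|X_{i+1}|$, so there are at least $r/4$ indices $i$ with $|X_i|=|X_{i+1}|$. Since $w(X_n)\leq c^r$ and $w(X_0)\geq 1$, one of the latter indices satisfies
\begin{equation}\label{ratio}
w(X_{i+1})\leq c^4w(X_i).
\end{equation}
Fix such an index $i$. By the choice of $X_i$, every section of $X_{i+1}$ meets every class in $X_{i+1}$, and $X_i$ has minimum weight among all of these sections.

If $X_{i+1}$ is not attached, then $e_i$ and a hyperplane of $M_i|X_i$ together form a small disconnected flat of $M_i$, contradicting \ref{connected}. Thus $X_{i+1}$ is attached and, by \ref{connected} again, $M_{i+1}|X_{i+1}$ is connected. Lemma~\ref{full} now gives an integer $q$ such that $w(X_i)\leq w(X_{i+1})/q$ and $M_{i+1}|X_{i+1}$ has no $U_{2,q+2}$-minor. By (\ref{ratio}), $q\leq c^4$. Therefore $X_0$ is a rank-$m$ flat of $M$ such that $M|X_0$ has no $U_{2,c^4+2}$-minor. By the choice of $m$, it contains a standard flat of rank $k$, a contradiction.
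\end{proof}

It remains to pass from coverings to numbers of elements.

\begin{lemma}\label{covering}
Let $a$ be a positive integer, and let $M$ be a simple rank-$r$ matroid whose ground set is the union of $\tau$ sets of rank at most $a$. Then $M$ has a flat of rank at least $r/a$ with at most $\tau$ elements.
\end{lemma}

\begin{proof}
We use induction on $a$, the result being clear when $a=1$. Suppose that $a\geq 2$. We may assume that the covering sets $C_1,\dots,C_\tau$ are flats. Let $F$ be a maximal flat that contains no $C_i$ of rank $a$. Every flat of rank $r(F)+1$ that contains $F$ equals $\cl(F\cup C_i)$ for some $i$. Hence $\si(M/F)$ has at most $\tau$ elements. If $r-r(F)\geq r/a$, then Lemma~\ref{liftminor} gives the required flat. Otherwise, $r(F)/(a-1)>r/a$. The sets $C_i\cap F$ cover $F$ and have rank at most $a-1$, so the result follows by applying the induction assumption to $M|F$.
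\end{proof}

\begin{proof}[Proof of Theorem~\ref{expthm}]
Suppose that $r\geq aR(k-1,c^a,k)$. A $k$-claw is a standard flat of rank $k$, so we may assume that $M$ has no $k$-claw. By Lemma~\ref{covering}, $M$ has a flat $F$ with $r(F)\geq r/a$ and $|F|\leq c^r\leq(c^a)^{r(F)}$. The theorem follows by applying Lemma~\ref{expcore} to $M|F$.
\end{proof}

\end{document}
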